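\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{A Growth Dichotomy for Repetition-Free Words\\ with Forbidden Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of $\alpha$-power-free binary words is known to pass directly
from polynomial to exponential growth at $\alpha=\frac73$. We show that
the absence of intermediate growth is a general phenomenon. Take any
finite alphabet and forbid any finite set of additional factors. If
$\alpha\ge(3+\sqrt5)/2\approx 2.618$, then the number of
$\alpha$-power-free words of length $n$ is either polynomially bounded or
exponential. More precisely, it lies within a polynomial factor of
$\gamma^n$, where $\gamma$ is the growth rate. For every $\alpha>2$, the
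dichotomy holds for the factors of recurrent infinite words.
\end{abstract}

\section{Introduction}

The subject of this paper is the enumeration of words that avoid
repetitions. For background, see \cite{Lothaire,Shur12}.

Let $\Sigma$ be an alphabet of $k\ge2$ letters. A word $v$ is a
{\sl factor} of a finite or infinite word $w$ if it occurs in $w$ as a block
of consecutive letters; otherwise $w$ {\sl avoids} $v$. An infinite word is
{\sl recurrent} if each of its factors occurs in it infinitely often.

A positive integer $p$ is a {\sl period} of $w$ if any two letters of $w$ at
distance $p$ are equal. We write $\per(w)$ for the least period, and call
$|w|/\per(w)$ the {\sl exponent} of a nonempty word $w$. Thus {\tt couscous}
has exponent $2$ and {\tt entente} has exponent $\frac73$. A word is
{\sl $\alpha$-power-free} if all its nonempty factors have exponent less than
$\alpha$, and {\sl $\alpha^+$-power-free} if they have exponent at most
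$\alpha$.

A language $L$ is {\sl factorial} if it contains the factors of its words. A
{\sl minimal forbidden word} of $L$ is a word outside $L$ whose proper factors
are all in $L$. Let $C_n$ be the number of words of length $n$ in an infinite
factorial language. Since $C_{n+n'}\le C_nC_{n'}$, the {\sl growth rate}
$\gamma=\lim C_n^{1/n}\ge1$ exists and $C_n\ge\gamma^n$. The growth is
{\sl exponential} if $\gamma>1$, {\sl polynomial} if $C_n=O(n^d)$ for some $d$,
and {\sl intermediate} otherwise.

Thue \cite{Thue06,Thue12} constructed infinite squarefree ternary words and
infinite $2^+$-power-free binary words. Brandenburg \cite{Brandenburg} showed
that cubefree binary words grow exponentially, and Restivo and Salemi
\cite{RS} that $2^+$-power-free binary words grow polynomially. Answering a
question of Kobayashi \cite{Kobayashi}, Karhum\"aki and Shallit \cite{KS}
proved that binary $\alpha$-power-free words grow polynomially for
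$2<\alpha\le\frac73$, while $\frac73^+$-power-free words grow exponentially.
See \cite{BCJ} for sharper polynomial bounds and \cite{CMR} for larger
alphabets.

Since Thue's work it has been common to forbid finitely many factors together
with the repetitions; two later examples are \cite{BO,DOO}. Such languages are
studied one at a time, using a structure theorem for an upper bound or a
well-chosen morphism for a lower bound. If only the finite set is forbidden,
the growth is polynomial or exponential for a simple graph-theoretic reason
\cite{Ufn}. Factorial languages in general can have intermediate growth
\cite{Shur09}. Can this happen for power-free words with finitely many
forbidden factors? We know of no earlier general result on this question.

We prove that the answer is no for every $\alpha\ge(3+\sqrt5)/2$, and in
particular for cubefree words. Over any alphabet, and for any finite set of
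forbidden factors, we have $C_n=O(n^d\gamma^n)$ for some $d$
(Theorem~\ref{main1}). For every $\alpha>2$, we prove that either the growth is
exponential, or only polynomially many words occur in recurrent infinite
words of the language (Theorem~\ref{main2}). So, for recurrent words, a
dividing line like $\frac73$ exists under every finite set of constraints
(Corollary~\ref{line}). We do not know whether recurrence can be dispensed
with when $2<\alpha<(3+\sqrt5)/2$, and we prove nothing about $\alpha\le2$.

The first proof joins two words and deletes periods until the result is in the
language. Deleting periods under the control of the Fine--Wilf theorem is an
idea from the theory of Burnside semigroups \cite{dLV,Guba}, and keeping a
record of the deletions is as in entropy compression \cite{GKM}. The point
here is that the whole record takes only $O(\log n)$ bits. The closest earlier
results are those of Petrova and Shur \cite{PS}, who join cubefree words by
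transition words, and of Bui and Rosenfeld \cite{BR}, who obtain
$C_n=O(\gamma^n)$ under a numerical condition on the forbidden words. The
second proof concatenates blocks in an order prescribed by a squarefree word,
as in \cite{Brandenburg,KS}, but extracts the blocks from the language itself.

\section{Preliminary lemmas}

Let $2<\alpha\le\beta$. An infinite factorial language $L$ has
{\sl type $(\alpha,\beta)$} if
\begin{itemize}
\item every nonempty word of $L$ has exponent at most $\beta$, and
\item all but finitely many minimal forbidden words of $L$ have exponent at
least $\alpha$.
\end{itemize}
The $\alpha$-power-free words avoiding a finite set form a language of type
$(\alpha,\alpha)$, unless there are finitely many of them. So do the
$\alpha^+$-power-free words. The definition also allows us to forbid an
arbitrary selection of the repetitions with exponent between $\alpha$ and
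$\beta$.

Until the end of Section~\ref{poly}, $L$ has type $(\alpha,\beta)$, and
``forbidden word'' means ``minimal forbidden word of $L$''. We fix $m\ge1$ such
that every forbidden word longer than $m$ has exponent at least $\alpha$.

\begin{lemma}\label{fw}
Let $w$ have periods $q<p$.
\begin{itemize}
\item[(i)] If $|w|\ge p+q$, then $\gcd(p,q)$ is a period of $w$.
\item[(ii)] If $|w|\ge p$, then the prefix of $w$ of length $|w|-q$ has period
$p-q$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), see \cite{FW}. For (ii), note that $w[i]=w[i+p]=w[i+p-q]$ for
$1\le i\le|w|-p$.
\end{proof}

The next lemma is folklore.

\begin{lemma}\label{few}
Let $w\in L$.
\begin{itemize}
\item[(i)] Two distinct occurrences of a word $u$ in $w$ start at distance
greater than $|u|/\beta$.
\item[(ii)] Let $\theta>0$ and $0<P\le Q$. There are at most
$1+\beta Q/(\theta P)$ integers $p\in[P,Q]$ for which $w$ has a prefix with
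period $p$ and length at least $(1+\theta)p$. The same holds for suffixes.
\end{itemize}
\end{lemma}

\begin{proof}
Two occurrences at distance $e$ span a factor with period $e$ and length
$|u|+e$, so $|u|+e\le\beta e$. This gives (i). For each $p$ as in (ii), the
prefix of length $\lceil\theta P\rceil$ occurs again $p$ positions later. By
(i), any two such $p$ differ by more than $\theta P/\beta$.
\end{proof}

A {\sl run} in $w$ is an occurrence of a factor $R$ that cannot be prolonged
within $w$, in either direction, to a word with period $\per(R)$. By the period
of a run we mean its least period. Put $\eta=1/(12\beta)$.

\begin{lemma}\label{overlap}
Let $x,y\in L$ and $P>0$. Two distinct runs of $xy$ with periods in
$[P,(1+\eta)P]$ have fewer than $5P/4$ positions in common.
\end{lemma}

\begin{proof}
Suppose they share a factor $U$ of length at least $5P/4$. If the periods are
equal, the union of the runs has the same period, which is impossible. If the
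periods are $q<p$, then by Lemma~\ref{fw}\,(ii) a prefix of $U$ of length at
least $(\frac14-\eta)P$ has period $p-q\le\eta P$. Its exponent is at least
$3\beta-1>2\beta$. But a factor of $xy$ is a product of two words of $L$, and
so has exponent at most $2\beta$.
\end{proof}

\begin{lemma}\label{delete}
Assume $\alpha\ge3-1/\beta$. Let $f$ be a forbidden word with $p=\per(f)>m$.
Suppose $w=zRz'$, where $R$ is the run of period $p$ containing an occurrence
of $f$. Let $w'=zrz'$ be obtained by deleting $p$ consecutive letters of $R$.
Then
\begin{itemize}
\item[(i)] $r$ is a run of $w'$ with period $p$; and
\item[(ii)] every factor of $w'$ that is not a factor of $w$ has least period
greater than $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Whichever letters are deleted, $r$ is both a prefix and a suffix of $R$, and
$|r|\ge(\alpha-1)p$. Suppose $r$ has a period $q<p$. If $|r|\ge p+q$, then
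$\gcd(p,q)$ is a period of $r$, hence of $R$ and of $f$, a contradiction.
So $|r|<p+q$, which gives $0<p-q<(3-\alpha)p$. By Lemma~\ref{fw}\,(ii), the
prefix of $r$ of length $|r|-q$ has exponent at least
$$1+\frac{|r|-p}{p-q}>1+\frac{\alpha-2}{3-\alpha}=\frac1{3-\alpha}\ge\beta .$$
This prefix is shorter than $p$, and $|f|\ge2p$, so it is a proper factor of
$f$. It therefore lies in $L$, a contradiction. Hence $\per(r)=p$. The letters
adjacent to $r$ break the period $p$, just as they did for $R$, and (i) follows.

Now $zr$ is a prefix of $w$ and $rz'$ is a suffix of $w$. So a new factor
contains $r$ together with a letter on each side. By (i), its least period
exceeds $p$.
\end{proof}

\section{A product theorem for $\alpha\ge3-1/\beta$}

In this section and the next we assume $\alpha\ge3-1/\beta$. Since $\beta>2$,
this implies $\alpha>\frac52$.

Call a word {\sl admissible} if it contains no forbidden word of least period
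at most $m$. Call the operation of Lemma~\ref{delete} a {\sl reduction}. By
part (ii) of that lemma, reductions preserve admissibility. We show that a
product of two words of $L$ can be reduced to a word of $L$ with almost no loss
of information.

\begin{theorem}\label{product}
There is a constant $d_0$, depending only on $\beta$, with the following
property. To every pair $x,y\in L$ with $xy$ admissible one can assign a word
$\rho(x,y)\in L$, obtained from $xy$ by reductions, so that for $n\ge1$ each
word is assigned to at most $(n+2)^{d_0}$ pairs with $|xy|\le n$.
\end{theorem}

\begin{proof}
We call the boundary between $x$ and $y$ the {\sl cut}. Every forbidden factor
of $xy$ crosses the cut. If there is one, choose by some fixed rule an
occurrence whose least period $p$ is as small as possible. Then $p>m$. The run
$R$ of period $p$ containing this occurrence has length at least $\alpha p$, so
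it has more than $p$ letters on one side of the cut. Delete the $p$ letters next
to the cut on that side.

This step replaces $(x,y)$ by a pair $(x',y')$, where $x'$ is a prefix of $x$
and $y'$ is a suffix of $y$. Thus $x',y'\in L$, and $x'y'$ is admissible. Repeat
until no forbidden factor remains, and let $\rho(x,y)$ be the resulting word. By
Lemma~\ref{delete}\,(ii), the periods used in successive steps never decrease.

Divide the possible periods into {\sl ranges} $[P,(1+\eta)P)$, where $P$ is a
power of $1+\eta$. The steps with period in a given range are consecutive.

\medskip
{\sl Claim 1: there are at most $5\beta$ steps in each range.}

Call a run {\sl bad} if its period $p$ is in the range and it contains a
forbidden word of least period $p$. A bad run crosses the cut and has length at
least $5P/2$, so it has at least $5P/4$ letters on one side of the cut. By
Lemma~\ref{overlap} there are at most two bad runs. Their total length is at
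most $2\cdot2\beta(1+\eta)P<5\beta P$.

Consider a step in the range, taking $w=zRz'$ to $w'=zrz'$. Let $R'\ne r$ be a
bad run of $w'$. Both $R'$ and $r$ have length at least $3P/2$, so by
Lemma~\ref{overlap} neither contains the other. If $R'$ starts before $r$, then
$R'$ and its neighboring letters lie in $zr$, which is a prefix of $w$. Otherwise
they lie in $rz'$, which is a suffix of $w$. In either case $R'$ comes from a bad
run of $w$ that has the same length and is different from $R$. Distinct runs $R'$
come from distinct runs of $w$. Since $|r|=|R|-p$, the step lowers the total
length of the bad runs by at least $P$. This proves Claim 1.

\medskip
{\sl Claim 2: given the range, a pair $(x',y')$ arises by one step from at most
$12$ pairs.}

The run $r$ has $a\ge0$ letters to the left of the cut and $b\ge0$ letters to the
right, with $a+b\ge3P/2$. Put $j=\min(\lfloor4a/P\rfloor,5)$. Consider two runs
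of this kind, with periods in the range and with the same $j$. If $j=5$, they
share at least $5P/4$ positions to the left of the cut. If $j<5$, they share at
least
$$\frac{jP}4+\Bigl(\frac{3P}2-\frac{(j+1)P}4\Bigr)=\frac{5P}4$$
positions. By Lemma~\ref{overlap} they coincide. So $j$ determines $r$ and its
period $p$, and therefore the deleted letters. The side on which they were
deleted then determines the previous pair. There are six values of $j$ and two
sides, which proves Claim 2.

\medskip
We can thus recover $(x,y)$ from $\rho(x,y)$, the final position of the cut,
and, for each range, a list of at most $5\beta$ symbols from a set of $12$. At
most $1+\log_{1+\eta}n$ ranges are involved. So the number of pairs is at most
$$(n+1)\cdot13^{\,5\beta(1+\log_{1+\eta}n)}\le(n+2)^{d_0}$$
for a suitable $d_0$.
\end{proof}

\section{Polynomial or exponential growth for $\alpha\ge(3+\sqrt5)/2$}

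To apply Theorem~\ref{product} we need admissible products. A forbidden word of
period at most $m$ has length at most $\ell=\lfloor\beta m\rfloor+1$, because
removing its last letter gives a word of $L$. Form the directed graph whose
vertices are the admissible words of length $\ell$, and in which each admissible
word of length $\ell+1$ is an edge from its prefix to its suffix. The admissible
words of length at least $\ell$ are exactly the words spelled by walks in this
graph.

Let $\Gamma$ be a strongly connected component containing an edge, and let
$\mathcal W_\Gamma$ be the set of factors of the words spelled by walks in
$\Gamma$.

\begin{lemma}\label{component}
\leavevmode
\begin{itemize}
\item[(i)] There is a constant $T$ such that for all $v,v'\in\mathcal W_\Gamma$
we have $vtv'\in\mathcal W_\Gamma$ for some word $t$ with $|t|\le T$.
\item[(ii)] The set $\mathcal W_\Gamma$ is closed under reductions.
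\end{itemize}
\end{lemma}

\begin{proof}
Walks in $\Gamma$ can be prolonged in both directions. So $v$ is a suffix of a
word spelled by such a walk, and $v'$ is a prefix of another. Join the two walks
by a walk in $\Gamma$ whose length is bounded and at least $\ell$. This gives (i).

For (ii), let $w\in\mathcal W_\Gamma$ reduce to $w'$. Choose $z,z'$ of length
$\ell$ such that $zwz'$ is spelled by a walk in $\Gamma$. Then $zwz'$ reduces to
$zw'z'$, which is therefore admissible. The walk spelling $zw'z'$ starts and ends
in $\Gamma$, so it stays in $\Gamma$.
\end{proof}

\begin{theorem}\label{main1}
Let $L$ have type $(\alpha,\beta)$ with $\alpha\ge3-1/\beta$. Then there is a
constant $d$ such that
$$\gamma^n\le C_n=O(n^d\gamma^n).$$
In particular, $L$ has polynomial or exponential growth. This applies to the
$\alpha$-power-free words, and to the $\alpha^+$-power-free words, that avoid a
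given finite set, whenever $\alpha\ge(3+\sqrt5)/2$ and there are infinitely many
such words.
\end{theorem}

\begin{proof}
Fix $\Gamma$, and let $q(n)$ be the number of words of length at most $n$ in
$L\cap\mathcal W_\Gamma$. Given two such words $v,v'$, choose $t=t_1\cdots t_e$
as in Lemma~\ref{component}\,(i). Each letter $t_j$ is admissible, and hence in
$L$. Put
$$w_0=v,\qquad w_j=\rho(w_{j-1},t_j)\quad(1\le j\le e),\qquad w=\rho(w_e,v').$$
By Lemma~\ref{component}\,(ii), each word $w_jt_{j+1}\cdots t_ev'$ is in
$\mathcal W_\Gamma$. So all these products are defined, and
$w\in L\cap\mathcal W_\Gamma$. Also $|w|\le2n+T$. By Theorem~\ref{product}, a
given $w$ arises from at most $(T+1)(2n+T+2)^{d_0(T+1)}$ pairs $(v,v')$. Hence
\begin{equation}\label{super}
q(n)^2\le(2n+T+2)^{d_1}\,q(2n+T)
\end{equation}
for a constant $d_1$ and all $n\ge1$.

Put $n_i=2^i(n+T)-T$, so that $n_0=n$ and $n_{i+1}=2n_i+T$. Iterating
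(\ref{super}) gives
$$\log q(n)\le d_1\sum_{j=1}^{i}2^{-j}\log\bigl(2^j(n+T+2)\bigr)+2^{-i}\log q(n_i).$$
Since $q(n_i)\le C_0+\cdots+C_{n_i}$, the upper limit of the last term as
$i\to\infty$ is at most $(n+T)\log\gamma$. Therefore
\begin{equation}\label{qbound}
q(n)\le\bigl(4(n+T+2)\bigr)^{d_1}\gamma^{n+T}.
\end{equation}

Now take any word of $L$ of length $n\ge\ell$, and cut it at the places where its
walk passes from one component to another. The number of pieces is bounded by
the number of components. Each piece either has length at most $\ell$ or lies in
$L\cap\mathcal W_\Gamma$ for some $\Gamma$. There are polynomially many ways to
choose the lengths of the pieces, and these lengths sum to $n$. Multiplying the
bounds (\ref{qbound}), we get $C_n=O(n^d\gamma^n)$.

Finally, for $\beta=\alpha>2$ the hypothesis reads $\alpha^2-3\alpha+1\ge0$,
that is, $\alpha\ge(3+\sqrt5)/2$.
\end{proof}

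The constants in the proof are effective. So, for rational $\alpha$ and a given
finite set of forbidden factors, $C_n^{1/n}$ approximates $\gamma$ with a
computable error bound $O((\log n)/n)$.

The polynomial case does occur in this range. Consider the binary
$4$-power-free words avoiding $11$, $000$ and $10101$. A two-sided infinite word
of this kind is the image of another one under the morphism $0\to01$, $1\to0$.
Iterating this well-known observation shows that $\gamma=1$.
Theorem~\ref{main1} then gives a polynomial bound for all the finite words,
whether or not they can be extended.

\section{Exponential lower bound for $\alpha>2$}

We now drop the assumption $\alpha\ge3-1/\beta$. Lowering $\alpha$ if necessary,
we write $\alpha=2+\varepsilon$ with $0<\varepsilon\le1$. We say that an infinite
word is {\sl in $L$} if all its factors are. Let $\mathcal R$ be the set of
factors of the recurrent infinite words in $L$. Put
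$$\theta=\frac\varepsilon2,\qquad\delta=\frac\varepsilon{12\beta},\qquad
\kappa=\Bigl\lfloor1+\frac{4\beta^2}{\varepsilon^2}\Bigr\rfloor,\qquad
N=2\kappa+3(2\kappa+1)(\kappa+3).$$

The growth will come from a word that can be entered and left in many ways.
A {\sl gate} consists of a word $XuY\in L$ with $s=|u|\ge m$, together with
{\sl entrances} $A_i=c_iX_iu$ and {\sl exits} $B_i=uY_id_i$ for $1\le i\le N$,
where $c_i$ and $d_i$ are letters, such that:
\begin{itemize}
\item[(G1)] the $X_i$ are distinct suffixes of $X$, and no $c_iX_i$ is a suffix
of $X$;
\item[(G2)] the $Y_i$ are distinct prefixes of $Y$, and no $Y_id_i$ is a prefix
of $Y$;
\item[(G3)] the words $X$, $Y$, $c_iX_i$ and $Y_id_i$ have length at most
$D=2\delta s$;
\item[(G4)] for each $i$, some recurrent word $\mathbf z_i$ in $L$ contains both
$A_i$ and $B_i$.
\end{itemize}
Note that no entrance is a suffix of another, and no exit is a prefix of another.

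\begin{lemma}\label{gate}
If $L$ has a gate, then $\gamma>1$.
\end{lemma}

\begin{proof}
Since $\beta>2$ and $\varepsilon\le1$, we have
\begin{equation}\label{ineq}
D\le\frac s\beta,\qquad s+2D\le2s,\qquad
\frac{s+2D}{1+\varepsilon}\le\frac s{1+\theta}.
\end{equation}
Any period of a word containing $u$ is at least $s/\beta$. Call $p$ {\sl short}
if $s/\beta\le p\le2s/\varepsilon$. By Lemma~\ref{few}\,(ii), for a given word of
$L$ there are at most $\kappa$ short $p$ such that the word has a prefix with
period $p$ and length at least $(1+\theta)p$. The same holds for suffixes.

\medskip
{\sl Step 1: discarding periodic entrances and exits.}
The word $u$ has at most $\kappa$ periods $p\le s/(1+\theta)$. Each of them is a
period of at most one entrance and at most one exit. Discard the corresponding
indices, of which there are at most $2\kappa$. Then:
\begin{quote}
$(*)$ If a forbidden word $f$ contains a remaining entrance or exit, then
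$|f|\ge\per(f)+s+2D$.
\end{quote}
Indeed, $|f|>m$, so $|f|\ge\alpha\per(f)$. If $(*)$ failed, we would have
$(1+\varepsilon)\per(f)<s+2D$. By (\ref{ineq}) this gives
$\per(f)\le s/(1+\theta)$, which has been excluded.

\medskip
{\sl Step 2: continuing after an exit.}
For each remaining $i$, let $X'$ be the longest suffix of $X$ such that $X'B_i$
occurs in $\mathbf z_i$. Let $X'\mathbf t_i$ be a suffix of $\mathbf z_i$ that
begins with $X'B_i$. We claim that $X\mathbf t_i$ is in $L$.

A forbidden factor $f$ of $X\mathbf t_i$ lies neither within $X'\mathbf t_i$ nor
within $XuY_i$. So it begins with $X''B_i$, where $X''$ is a suffix of $X$ longer
than $X'$. By $(*)$, the word $X''B_i$ occurs again $\per(f)$ positions later.
Since $\per(f)\ge s/\beta\ge|X''|$, this second occurrence lies in $\mathbf t_i$.
This contradicts the choice of $X'$.

\medskip
{\sl Step 3: choosing the indices.}
Say that $i$ {\sl blocks} $j$ if, for some short $p$, the word $c_jX_j$ followed
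by the first $\lceil(1+\theta)p\rceil$ letters of $\mathbf t_i$ has period $p$.
For a given $i$ there are at most $\kappa$ possible $p$, and each determines $j$.
So the graph of this relation, with loops and directions ignored, has a vertex of
degree at most $2\kappa$ in every subgraph. It is therefore
$(2\kappa+1)$-colorable. Hence there is a set $I$ of $3(\kappa+3)$ remaining
indices, none of which blocks another.

From now on we consider only entrances and exits with index in $I$. Split $I$
into three classes of size $\kappa+3$.

\medskip
{\sl Step 4: the blocks.}
For $i\in I$, let $S_i$ be the shortest prefix of $\mathbf t_i$ that ends with an
entrance. It exists because $\mathbf z_i$ is recurrent. Let $A_{\varphi(i)}$ be
this entrance, and write $S_i=g_iu$. By Lemma~\ref{few}\,(i) we have $|g_i|>D$,
so $S_i$ begins with $B_i$.

Given $i_1,\ldots,i_n\in I$, put
$$W_n=X\,g_{i_1}g_{i_2}\cdots g_{i_n}\,u .$$
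Number the positions so that $g_{i_1}$ starts at $\tau_1=0$, and put
$\tau_{h+1}=\tau_h+|g_{i_h}|$. The block $S_{i_h}$ occurs at $\tau_h$, and
consecutive blocks overlap in $u$. We say that an entrance or exit is
{\sl located} at the position where its $u$ starts. We claim:
\begin{quote}
$(**)$ In $W_nY$, entrances are located only at $\tau_2,\ldots,\tau_{n+1}$. For
$h\le n$ the only exit located at $\tau_h$ is $B_{i_h}$, and no exit is located
at $\tau_{n+1}$.
\end{quote}
The statement about exits follows from (G2). Suppose an entrance is located at
$\tau$. Lemma~\ref{few}\,(i), applied to $Xu$ and $uY$, excludes $\tau<0$ and
$\tau>\tau_{n+1}$, and (G1) excludes $\tau=0$. If $\tau_h<\tau<\tau_{h+1}$, the
same lemma applied to $S_{i_h}$ gives $\tau-\tau_h>D$. The entrance then lies
within a proper prefix of $S_{i_h}$, contrary to the definition of that block.
This proves $(**)$.

Next we show that
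\begin{equation}\label{single}
XS_iY\in L\qquad(i\in I).
\end{equation}
By Step 2, a forbidden factor $f$ of $XS_iY$ must end within the final $Y$. It
does not lie within the suffix $X_{\varphi(i)}uY$, which is a factor of $XuY$. So
$f$ ends with $A_{\varphi(i)}Y'$ for a prefix $Y'$ of $Y$. By $(*)$, the entrance
$A_{\varphi(i)}$ also occurs $\per(f)$ positions earlier. This contradicts $(**)$
with $n=1$.

\medskip
{\sl Step 5: concatenating the blocks.}
Fix an infinite squarefree word over three letters \cite{Thue06}. We take $i_n$
from the class named by its $n$th letter, so the sequence $i_1,i_2,\ldots$ will
be squarefree. We choose the indices inductively so that $W_nY\in L$. For $n=1$
this holds by (\ref{single}).

Let $n\ge2$ and $j=\varphi(i_{n-1})$. Choose $i_n$ in its class so that
\begin{itemize}
\item[(a)] $i_n\ne j$; and
\item[(b)] for no short $p$ does $W_{n-1}$ have a suffix $V$ with
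$|V|\ge(1+\theta)p$ such that $VY_{i_n}d_{i_n}$ has period $p$.
\end{itemize}
As $W_{n-1}\in L$, at most $\kappa$ values of $p$ matter in (b), and each excludes
at most one index. So there are at least two choices.

Suppose $W_nY$ has a forbidden factor $f$, and let $p=\per(f)$. The prefix
$W_{n-1}Y_{i_n}$ of $W_nY$ is in $L$ by induction. The suffix $X_jS_{i_n}Y$ is in
$L$ by (\ref{single}). So $f$ contains both the entrance and the exit located at
$\tau_n$. In particular $|f|\ge\alpha p$ and $p\ge s/\beta$. There are two cases.

\medskip
Case 1: $p$ is short. By (b), the part of $f$ within $W_{n-1}$ has length less
than $(1+\theta)p$. So the rest of $f$ is longer than
$\alpha p-(1+\theta)p=(1+\theta)p$. Since $|Y|\le s$, the factor $f$ covers a
prefix of $S_{i_n}$ longer than $(1+\theta)p$, as well as the word $c_jX_j$
preceding it. Thus $i_n$ blocks $j$. This contradicts (a) and the choice of $I$.

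\medskip
Case 2: $p>2s/\varepsilon$, so that $\varepsilon p>s+2D$. Let $\tau_h$ be the
first location of an entrance contained in $f$. Consider any entrance contained
in $f$ and located at some $\tau<\tau_h+p$. It has no copy $p$ positions earlier
within $f$, by the choice of $\tau_h$. So $f$ starts after position $\tau-D-p$,
and therefore extends to position at least
\begin{equation}\label{reach}
\tau-D-p+\alpha p>\tau+p+s+D .
\end{equation}
Taking $\tau=\tau_h$, we see that $f$ contains every entrance located in
$[\tau_h,\tau_h+p)$. So (\ref{reach}) applies to all of them.

Consequently, for each $\tau_{h'}$ in this interval, we have $h'\le n$, and both
the entrance and the exit located at $\tau_{h'}$ are repeated at $\tau_{h'}+p$.
By $(**)$, we get $\tau_{h'}+p=\tau_{h''}$ for some $h''\le n$ with
$i_{h''}=i_{h'}$. Write $\tau_h+p=\tau_{h+e}$. Equal indices give blocks of equal
length, so induction on $a$ yields $\tau_{h+a}+p=\tau_{h+e+a}$ and
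$i_{h+a}=i_{h+e+a}$ for $0\le a<e$. This is a square in the sequence of indices,
a contradiction.

\medskip
Thus $W_n\in L$ for at least $2^{n-1}$ sequences of indices. By (G2), different
sequences give different words, and these words have length $O(n)$. Hence
$\gamma>1$.
\end{proof}

We now show how gates arise. Put $M=k^{3N}$ and $K=k^M$.

\begin{lemma}\label{matching}
Let $|u|\ge2m$. Suppose there are $K$ pairs $(x_i,y_i)$ of words of length
$\lfloor\delta|u|\rfloor$ such that the $x_i$ are distinct, the $y_i$ are
distinct, and each $x_iuy_i$ is in $\mathcal R$. Then $L$ has a gate.
\end{lemma}

\begin{proof}
Among $k^j$ distinct words of equal length, one can find a word $Y$ and $j$ others
whose longest common prefixes with $Y$ are distinct. To see this for $j\ge1$, look
at the first position where the words do not all agree. Apply induction to
$k^{j-1}$ words that have the same letter there, and add one word with a different
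letter.

Apply this to the $y_i$, obtaining $Y$ and $M$ indices. Then apply its mirror image
to the $x_i$ with these indices, obtaining $X$ and $3N$ indices. We have
$Xu,uY\in L$. Let $Y_i$ be the longest common prefix of $y_i$ and $Y$, and let $d_i$
be the next letter of $y_i$. Define $X_i$ and $c_i$ symmetrically. Then (G1)--(G4)
hold, and we are done if $XuY\in L$.

Otherwise, any forbidden factor $f$ of $XuY$ contains $u$ properly. So
$$\per(f)\le\frac{(1+2\delta)|u|}\alpha<\frac{|u|}2 .$$
By Lemma~\ref{fw}\,(i), the number $p=\per(u)$ divides $\per(f)$, and so
$\per(f)=p$. Let $X^*uY^*$ be the longest extension of $u$ within $XuY$ that has
period $p$. Every forbidden factor of $XuY$ lies within it. At least $N$ of our
indices fall under the same one of the following cases, and we keep $N$ of these.

\medskip
Case 1: $|Y_i|\ge|Y^*|$. Replace $X$ by the longest $X_j$ among the indices kept. A
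forbidden factor of $X_juY$ would lie in $X_juY^*$, which is a factor of $x_juy_j$.
So $X_juY\in L$, and we have a gate.

\medskip
Case 2: $|X_i|\ge|X^*|$. This is symmetric to Case 1.

\medskip
Case 3: $|X_i|<|X^*|$ and $|Y_i|<|Y^*|$. Let $u'$ be the prefix of $u$ of length
$|u|-p$, which is also a suffix of $u$. Replace $X,u,Y$ by $X^*,u',Y^*$. Since
$|Y^*|\le|u|/\beta\le p$, the word $X^*u'Y^*$ is a prefix of $X^*u$, and so lies in
$L$. The new entrances are prefixes of the old ones and the new exits are suffixes
of the old ones, so (G4) still holds. Finally $|u'|>|u|/2\ge m$, so (G3) holds too.
\end{proof}

\section{Polynomial upper bound on the number of factors of recurrent words}
\label{poly}

Lemmas~\ref{gate} and \ref{matching} show that, when $\gamma=1$, every long word of
$\mathcal R$ can be lengthened by a constant factor using only a bounded number of
choices, provided that we do not prescribe the side. This takes the place of the
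structure theorems of \cite{RS,KS}.

\begin{theorem}\label{main2}
Let $L$ have type $(\alpha,\beta)$, with any $\alpha>2$. Then either $L$ has
exponential growth, or the recurrent infinite words in $L$ have, altogether,
$O(n^d)$ factors of length $n$. The exponent $d$ depends only on $k$, $\alpha$ and
$\beta$.
\end{theorem}

\begin{proof}
Assume $\gamma=1$, and fix an integer $s_0\ge\max(2m,1/\delta)$. For
$u\in\mathcal R$ with $|u|\ge s_0$, consider the pairs $(x,y)$ of words of length
$\lfloor\delta|u|\rfloor$ with $xuy\in\mathcal R$. Choose a maximal family
$(x_i,y_i)$ of such pairs with distinct $x_i$ and distinct $y_i$. By
Lemmas~\ref{gate} and \ref{matching}, it has fewer than $K$ members. Call the words
$x_iu$ and $uy_i$ the {\sl children} of $u$. By maximality, for every pair $(x,y)$
at least one of $xu$ and $uy$ is a child of $u$.

Let $G_0$ be the set of words of length $s_0$ in $\mathcal R$, and let $G_{j+1}$ be
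the set of children of the words of $G_j$. All words of $G_j$ have the same length
$s_j$, and
$$(1+\delta/2)s_j\le s_{j+1}\le2s_j,\qquad|G_j|\le k^{s_0}(2K)^j .$$
Given $n\ge s_0$, let $j$ be least with $s_j\ge n$. Then $s_j\le2n$ and
$|G_j|=O(n^c)$, where $c=\log(2K)/\log(1+\delta/2)$.

Let $v\in\mathcal R$ have length $n$. Choose an occurrence of $v$ in a recurrent
word in $L$, more than $4n$ positions from the beginning. Take any position of this
occurrence, start with the factor of length $s_0$ beginning there, and pass to a
child $j$ times. This shows that the position is covered by an occurrence of a word
of $G_j$. As $s_j\ge n$, that occurrence also covers the first or the last position
of $v$.

Hence $v=v_1v_2$, where $v_1$ and $v_2$ are factors of words of $G_j$. The number of
such words $v$ is at most $(n+1)\bigl((2n+1)|G_j|\bigr)^2=O(n^{2c+3})$.
\end{proof}

If $\gamma>1$, then $\mathcal R$ itself grows exponentially, by a standard argument.
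The shift of infinite words in $L$ has entropy $\log\gamma$, and so carries an
ergodic measure of entropy $h>0$ \cite{Walters}. At least $e^{hn}$ words of length
$n$ have positive measure, and almost every point is recurrent and contains them all.
Together with Theorems~\ref{main1} and \ref{main2}, this gives a general form of the
dividing line.

\begin{corollary}\label{line}
For every finite alphabet and every finite set $S$ of words, there is a number
$\alpha_S\in[2,\infty]$ with the following property. The number of factors of length
$n$ of recurrent $\alpha$-power-free words avoiding $S$ is polynomially bounded for
$2<\alpha<\alpha_S$, and exponential for $\alpha>\alpha_S$. If
$\alpha_S>(3+\sqrt5)/2$, the same holds for the number of all $\alpha$-power-free
words of length $n$ avoiding $S$.
\end{corollary}

\begin{proof}
Let $\alpha_S$ be the infimum of those $\alpha>2$ for which the $\alpha$-power-free
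words avoiding $S$ grow exponentially. The first statement follows from
Theorem~\ref{main2} and the remark above. For the second, given $\alpha<\alpha_S$,
apply Theorem~\ref{main1} with the exponent $\max(\alpha,(3+\sqrt5)/2)$.
\end{proof}

For the binary alphabet and $S=\emptyset$, the result of \cite{KS} says that
$\alpha_S=\frac73$. We have made no attempt to minimize the exponents $d$.

\section{Allowing arbitrarily large powers}

Theorem~\ref{main1} covers every power-free language in which all long minimal
forbidden words have exponent at least $3$, whatever the value of $\beta$. One might
hope to omit the bound $\beta$ altogether, but this is not possible. As in
\cite{GM}, the intermediate growth below comes from integer partitions.

\begin{theorem}
The number of binary words of length $n$ that avoid $11$, $000$, and the cubes
$\bigl((01)^j0\bigr)^3$ for all $j\ge1$, is $2^{\Theta(\sqrt n)}$.
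\end{theorem}

\begin{proof}
Cut a word avoiding $11$ and $000$ in the middle of each occurrence of $00$. The
pieces are alternating words, and all but the first and last have the form
$(01)^j0$ with $j\ge1$. One of the listed cubes occurs exactly when some piece has
two neighbors that are both at least as long as it is.

So, in a word of the language, the lengths of the pieces form a strictly increasing
sequence followed by a strictly decreasing one. The word is determined by its first
letter and these two sets of lengths, each of which has sum at most $n$. The
classical bound on the number of partitions gives $2^{O(\sqrt n)}$ words.

Conversely, take any subset of $\{1,\ldots,\lfloor\sqrt n\rfloor-1\}$, and
concatenate the corresponding words $(01)^j0$ in increasing order. The result is
shorter than $n$. Complete it to length $n$ with an alternating word beginning with
$0$. This gives $2^{\lfloor\sqrt n\rfloor-1}$ distinct words of the language.
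\end{proof}

It remains open whether Theorem~\ref{main1} holds for every type $(\alpha,\beta)$
with $\alpha>2$. Our proof stops at $\alpha=3-1/\beta$ because below this value a
reduction can create a forbidden word of smaller period.

\end{document}
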